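\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Codewords of relative weight at most $2/9$ in the code of points and hyperplanes of $PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove that every word of relative weight at most $2/9$ in the $p$-ary code of points and hyperplanes of $PG(n,q)$, $q=p^h$, is supported on a Frobenius nonclassical hypersurface of small degree. For $q$ prime this hypersurface is a union of hyperplanes; we describe all such words and show that the constant $2/9$ is best possible. For square $q\geq 16$ we find the exact weight below which every word is a linear combination of few hyperplanes. For odd $h\geq 3$ we raise the known bound for this property from about $q^{n-1/2}$ to about $q^{n-1/3}$, which is asymptotically sharp when $3$ divides $h$.

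\section{Introduction}

Let $q=p^h$ with $p$ prime, let $n\geq 2$, and put $\theta_m=(q^{m+1}-1)/(q-1)$. We write $v^H$ for the incidence vector of a hyperplane $H$ of $PG(n,q)$, and $\C(n,q)$ for the $\F_p$-span of these vectors. A codeword $c$ is thus a function from the $\theta_n$ points of $PG(n,q)$ to $\F_p$. Its \emph{support} $\supp(c)$ is the set of points where it is nonzero, and its \emph{weight} is $\wt(c)=|\supp(c)|$.

\smallskip

The minimum weight of $\C(n,q)$ is $\theta_{n-1}$, and it is attained only by the multiples of the vectors $v^H$ (see \cite{AK,DGM}). O. Polverino and F. Zullo determined the next weight.

\begin{thm}\cite[Theorem 1.4]{PZ}\label{pz}
If $c\in\C(n,q)$ and $\theta_{n-1}<\wt(c)\leq 2q^{n-1}$, then $c$ is a multiple of $v^H-v^{H'}$ for two distinct hyperplanes $H$ and $H'$.
\end{thm}

For non-prime $q$ this was extended in \cite{SW,ADSW,BD,AD}. The best bounds are due to T. Sz\H{o}nyi and Zs. Weiner in the plane, and to S. Adriaensen and L. Denaux in general.

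\begin{thm}\cite{SW,AD}\label{swad}
Let $q\geq 32$ and $h\geq 2$. A word $c\in\C(n,q)$ is a linear combination of $\lceil \wt(c)/\theta_{n-1}\rceil$ hyperplanes in each of the following cases.
\begin{enumerate}
\item $h=2$, and either $\wt(c)\leq\frac{p-7}{2}\,\theta_{n-1}$, or $n=2$ and $\wt(c)<\frac{(p-1)(p-4)(p^2+1)}{2p-1}$.
\item $h\geq 3$, and either $\wt(c)\leq\lfloor\sqrt q-\frac32\rfloor\theta_{n-1}$, or $n=2$ and $\wt(c)<(\lfloor\sqrt q\rfloor+1)(q+1-\lfloor\sqrt q\rfloor)$.
\end{enumerate}
\end{thm}

Much less is known for $q=p$. Bagchi \cite{Ba} and De Boeck and Vandendriessche \cite{DB} found, for $p\geq5$, a word of $\C(2,p)$ of weight $3p-3$ which is supported on three concurrent lines but is not a combination of them. For $n\geq 3$ the classification reaches weight about $4p^{n-1}$ \cite{ADSW}. In the plane, Adriaensen, Sz\H{o}nyi and Weiner constructed such \emph{odd codewords} on any number of concurrent lines and proved the following.

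\begin{thm}\cite{ASW}
Let $p\geq 53$. A word of $\C(2,p)$ of weight at most $5p-36$ is a combination of at most four lines, or a combination of a line and an odd codeword on three lines, or an odd codeword on four lines.
\end{thm}

In this paper we treat weights up to a constant fraction of the length, for all $n$ and $q$. Put
$$W(k)=\frac{k(q+1-k)q^{n-1}-1}{q-1},\qquad \kappa=\Big\lfloor\frac{q+4}{3}\Big\rfloor .$$
The function $W$ is increasing on $[0,\frac{q+1}{2}]$. We have $W(1)=\theta_{n-1}$ and, for $q>2$, $\lceil W(2)\rceil=2q^{n-1}$; these are the two weights in Theorem \ref{pz}. Since $9\kappa(q+1-\kappa)\geq 2q^2+5q$, we also have
\begin{equation}\label{29}
W(\kappa)>\tfrac29\,\theta_n .
\end{equation}

By a \emph{form} we mean a homogeneous polynomial, over $\F_q$ in $X_0,\ldots,X_n$ unless otherwise stated, and $\partial_i=\partial/\partial X_i$. A form $F$ is \emph{Frobenius nonclassical} if it divides $\sum_i X_i^q\partial_iF$ (see \cite{SV,HV,ADL}). This does not depend on the choice of coordinates over $\F_q$. Linear forms and Hermitian forms are examples. We write $m_P(F)$ for the multiplicity of the hypersurface $F=0$ at $P$, which is $0$ if $F(P)\neq0$.

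\begin{thm}\label{A}
Let $c\in\C(n,q)$ with $0<\wt(c)<W(\kappa)$; by \eqref{29} this includes all nonzero words of weight at most $\frac29\theta_n$. Let $G$ be a nonzero form of least degree $d$ vanishing on $\supp(c)$.
\begin{enumerate}
\item We have $d\leq\frac{q+1}{3}$ and $W(d)\leq\wt(c)$. Every form of degree at most $q-d$ vanishing on $\supp(c)$ is divisible by $G$.
\item $G=F_1\cdots F_r$, where the $F_i$ are pairwise non-proportional, absolutely irreducible, Frobenius nonclassical forms.
\item If $d\leq\frac{q+p}{p+1}$, there are $\lambda_i\in\F_p^*$ such that $c(P)=\sum_i\lambda_i\,m_P(F_i)$ for every point $P$.
\end{enumerate}
\end{thm}

Note that 1.\ gives $d<\frac32\wt(c)/q^{n-1}$. For prime $q$ we obtain a full description.

\begin{thm}\label{B}
Let $q=p$ and let $c\in\C(n,p)$ with $0<\wt(c)<W(\kappa)$.
\begin{enumerate}
\item The support of $c$ is covered by $d$ distinct hyperplanes $L_1=0,\ldots,L_d=0$, where $d\leq\frac{p+1}{3}$ and $W(d)\leq\wt(c)$.
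\item The word $c$ is given by the polynomial
$$\frac{\sum_{i}A_i\,(X_i^p-X_i)}{L_1\cdots L_d},$$
where the $A_i$ are forms of degree $d-1$ such that $L_k$ divides $A_i\partial_jL_k-A_j\partial_iL_k$ for all $i,j,k$. Conversely, any such forms give a codeword supported on these hyperplanes.
\item Let $n=2$. For a point $Q$, let $m_Q$ be the number of the $d$ lines through $Q$, and let $\Pi_Q$ be the product of the equations of the other $p+1-m_Q$ lines through $Q$. Then $c$ is a linear combination of the $d$ lines plus $\sum_{Q:\,m_Q\geq3}R_Q\Pi_Q$, where $R_Q$ is a form of degree $m_Q-2$.
\end{enumerate}
\end{thm}

The condition in 2.\ says that $\sum A_i\,dX_i/(L_1\cdots L_d)$ is a logarithmic $1$-form in the sense of Saito \cite{Sa}. Each word $R_Q\Pi_Q$ is supported on $m_Q$ concurrent lines. So by 3., lines and the odd codewords of \cite{ASW} account for all planar words of weight up to $\frac29p^2$.

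\begin{thm}\label{C}
Let $h\geq2$ and $c\in\C(n,q)$.
\begin{enumerate}
\item If $q\geq16$ is a square and $\wt(c)<\sqrt q\,q^{n-1}+\theta_{n-2}$, then $c$ is a linear combination of at most $\sqrt q+1$ hyperplanes.
\item If $q$ is not a square and $\wt(c)\leq(q^{2/3}-3q^{1/3})\,q^{n-1}$, then $c$ is a linear combination of at most $q^{2/3}-2q^{1/3}$ hyperplanes.
\end{enumerate}
In both cases the number $d$ of hyperplanes used satisfies $W(d)\leq\wt(c)$.
\end{thm}

For $n=2$, $h\geq4$ and $q\geq32$, point 1.\ is contained in Theorem \ref{swad}. For $q=p^2$ it roughly doubles the known range.

\smallskip

In Remark \ref{sharp} we show that the bound in 1.\ of Theorem \ref{C} is exact, and that the bound in 2.\ is asymptotically sharp when $q$ is a cube. We also show that for $p\equiv1\pmod 3$ the bound in Theorem \ref{B} cannot be increased by $p^{n-1}$, so no constant larger than $2/9$ works for all primes. When $h>1$ is coprime to $6$ we do not determine the true threshold in Theorem \ref{C}.

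\section{Preliminaries}

\subsection{Codewords and polynomials}

Let $X=(X_0,\ldots,X_n)$. We use two standard facts about $\F_q[X]$. A nonzero polynomial of degree $d<q$ is nonzero at no fewer than $(q-d)q^n$ vectors of $\F_q^{n+1}$. A polynomial of degree at most $D$ vanishing on $\F_q^{n+1}$ can be written as $\sum A_i(X_i^q-X_i)$ with $\deg A_i\leq D-q$.

\begin{thm}\cite{DGM}, \cite[Chapter 5]{AK}\label{dgm}
A function $c:PG(n,q)\to\F_p$ belongs to $\C(n,q)$ if and only if $c=a+f$, where $a\in\F_p$ and $f$ is a form of degree $q-1$, possibly zero.
\end{thm}

The ``only if'' part is immediate, since the hyperplane $L=0$ has incidence vector $1-L^{q-1}$.

\begin{lem}\label{res}
Let $c=a+f\in\C(n,q)$, and let $G$ be a form of degree $d$, $1\leq d<q$, vanishing on $\supp(c)$. There are forms $A_0,\ldots,A_n$ of degree $d-1$ such that
\begin{equation}\label{syz}
Gf=\sum_iA_iX_i^q\qquad\text{and}\qquad G\,(a+f)=\sum_iA_i(X_i^q-X_i).
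\end{equation}
At every $P\in PG(n,q)$ with $G(P)=0$ we have
\begin{equation}\label{val}
A_j(P)=-c(P)\,\partial_jG(P)\qquad(0\leq j\leq n).
\end{equation}
\end{lem}
\proof
The polynomial $G(a+f)$ vanishes on $\F_q^{n+1}$, so it equals $\sum A_i'(X_i^q-X_i)$ with $\deg A'_i\leq d-1$. Let $A_i$ be the component of $A_i'$ of degree $d-1$. The components of degrees $d+q-1$ and $d$ give $Gf=\sum A_iX_i^q$ and $aG=-\sum A_iX_i$, which proves \eqref{syz}. For \eqref{val}, apply $\partial_j$ to the second identity in \eqref{syz} and evaluate at $P$.
\qed

\subsection{Binary forms}

Let $K$ be a field of characteristic $p$ and let $\varphi=\sum_m\varphi_ms^{q-1-m}t^m\in K[s,t]$ be a nonzero form of degree $q-1$. A form $g\in K[s,t]$ is an \emph{annihilator} of $\varphi$ if $g\varphi\in(s^q,t^q)$. Let $\rho=\rho(\varphi)\geq1$ be the least degree of a nonzero annihilator. The next lemma is a version of the classical theory of Hankel matrices.

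\begin{lem}\label{bin}
Let $g\neq0$ be an annihilator of degree $\rho$, and write $g\varphi=As^q+Bt^q$ with $A,B$ forms of degree $\rho-1$.
\begin{enumerate}
\item $\rho\leq\frac{q+1}{2}$.
\item $\gcd(g,A,B)=1$, and $g$ divides every annihilator of degree at most $q-\rho$.
\item Multiplication by $\varphi$ on $K[s,t]/(s^q,t^q)$ has rank $\rho(q+1-\rho)$.
\end{enumerate}
\end{lem}
\proof
On forms of degree $k\leq q-1$, multiplication by $\varphi$ modulo $(s^q,t^q)$ has matrix $M_k=(\varphi_{i+j})$, where $0\leq i\leq k$ and $0\leq j\leq q-1-k$. On forms of higher degree it is zero. There is a kernel as soon as $k+1>q-k$, which gives 1.

A common factor of $g,A,B$ could be cancelled, against the minimality of $\rho$. Suppose $g'\varphi=A's^q+B't^q$ with $\deg g'\leq q-\rho$. Then
$$(g'A-gA')s^q=(gB'-g'B)t^q,$$
and both brackets have degree less than $q$, so they vanish. Thus $g$ divides $g'A$ and $g'B$, and hence $g'$. This proves 2.

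By 1.\ and 2., $M_k$ has rank $\min(k+1,\rho)$ for $k\leq\frac{q-1}{2}$. As $M_{q-1-k}$ is the transpose of $M_k$, the rank is $\min(k+1,\rho,q-k)$ for all $k\leq q-1$. These numbers add up to $\sum_{j=1}^{\rho}(q+2-2j)=\rho(q+1-\rho)$.
\qed

\subsection{Frobenius nonclassical curves}

An absolutely irreducible plane curve over $\F_q$ is Frobenius nonclassical exactly when the tangent at each simple point $(x_0,x_1,x_2)$ over $\overline{\F}_q$ contains $(x_0^q,x_1^q,x_2^q)$. We need the following results of H. Borges and M. Homma, which extend work of A. Hefez and J. F. Voloch \cite{HV} on nonsingular curves.

\begin{thm}\cite[Theorem 1.3, Corollaries 1.4 and 3.2]{BH}\label{bh}
Let $\Gamma$ be an absolutely irreducible Frobenius nonclassical plane curve over $\F_q$ of degree $d>1$.
\begin{enumerate}
\item $\Gamma$ has at least $d(q+2-d)$ simple points in $PG(2,q)$, and exactly this many if it is nonsingular.
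\item $d\geq\sqrt q+1$, with equality only for the Hermitian curve.
\end{enumerate}
\end{thm}

\section{The hypersurface supporting a codeword of small weight}

The aim of this section is Theorem \ref{A}. Fix a non-constant codeword $c=a+f$. We study $f$ on the generic line. Let $U$ and $V$ be two $(n+1)$-tuples of indeterminates, and put
$$S=\F_q[U,V],\qquad K=\F_q(U,V),\qquad\varphi=f(sU+tV),\qquad\rho=\rho(\varphi).$$
We first bound $\rho$ in terms of the weight, by a degeneration in the spirit of the footprint bound \cite{GH}.

\begin{prop}\label{weight}
$\wt(c)\geq W(\rho)$.
\end{prop}
\proof
Let $N$ be the number of vectors of $\F_q^{n+1}$ at which $a+f$ is nonzero, so that $N\leq(q-1)\wt(c)+1$. Let $\Lambda=\F_q[X]/(X_0^q,\ldots,X_n^q)$, and choose forms $u_1,\ldots,u_r$ such that the $fu_i$ are a basis of $f\Lambda$.

The functions $(a+f)u_i$ on $\F_q^{n+1}$ are linearly independent. Indeed, suppose that a nontrivial combination $\sum\lambda_i(a+f)u_i$ vanishes everywhere, and let $D$ be the largest degree of a $u_i$ with $\lambda_i\neq0$. The combination equals $\sum A_j(X_j^q-X_j)$ with $\deg A_j\leq D-1$. Its component of degree $D+q-1$ is then a nontrivial relation among the $fu_i$ in $\Lambda$, which is impossible. Since these $r$ functions are supported on the same $N$ vectors, $N\geq r$.

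The number $r=\dim f\Lambda$ does not change when we extend scalars to $K$. The ideal $(X_0^q,\ldots,X_n^q)$ is generated by the $q$-th powers of any basis of linear forms over $K$. So we may pass to the variables $s,t,Y_2,\ldots,Y_n$ defined by
$$X=sU+tV+(0,0,Y_2,\ldots,Y_n).$$
In these variables $f$ is $\varphi$ plus terms involving the $Y_i$. By Lemma \ref{bin} there are $\rho(q+1-\rho)$ elements $w_j\in K[s,t]$ such that the $\varphi w_j$ are independent modulo $(s^q,t^q)$. The elements $fw_jY_2^{\alpha_2}\cdots Y_n^{\alpha_n}$ with $0\leq\alpha_i<q$ are then independent in $\Lambda\otimes K$, as one sees from the terms of least degree in $Y$ of a relation. Hence $N\geq r\geq\rho(q+1-\rho)q^{n-1}$.
\qed

\medskip

Next we show that the least annihilator on the generic line is cut out by a hypersurface. Step (a) below is modelled on the differentiation argument behind the Grauert--M\"ulich theorem (see \cite{OSS}). Step (b) deals with its failure in positive characteristic.

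\begin{prop}\label{glue}
If $\rho\leq\frac{q+1}{3}$, there is a nonzero form $G$ of degree $\rho$ with $Gf\in(X_0^q,\ldots,X_n^q)$. It divides every form $E$ of degree at most $q-\rho$ with $Ef\in(X_0^q,\ldots,X_n^q)$.
\end{prop}
\proof
Note that $2\rho\leq q$. Choose an annihilator
$$g=g(s,t;U,V)=\sum_{i=0}^{\rho}g_i(U,V)\,s^{\rho-i}t^i$$
whose coefficients lie in $S$ and have no common factor. Write $g\varphi=As^q+Bt^q$, with $A,B\in S[s,t]$ of degree $\rho-1$ in $s,t$. By Lemma \ref{bin} and Gauss's lemma,
\begin{itemize}
\item[$(\ast)$] every annihilator in $S[s,t]$ of degree at most $q-\rho$ is divisible by $g$ in $S[s,t]$.
\end{itemize}

Grade $S[s,t]$ by giving each $V_j$ weight $1$, $t$ weight $-1$, and the other variables weight $0$. Then $\varphi$ has weight $0$, so the graded components of $g$ are annihilators. By $(\ast)$, $g$ divides a nonzero homogeneous element, so $g$ is homogeneous, say of weight $e$. Thus $g_i$, and also the coefficient of $s^{\rho-1-i}t^i$ in $A$, are homogeneous of degree $e+i$ in $V$. By symmetry each $g_i$ is homogeneous in $U$ as well.

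Let $\lambda$ be an indeterminate. The substitution $U\mapsto U+\lambda V$, $t\mapsto t-\lambda s$ is an automorphism of $S[\lambda,s,t]$ which preserves $\varphi$ and $(s^q,t^q)$. Applying $(\ast)$ to the coefficients of the powers of $\lambda$, we see that both it and its inverse send $g$ to a multiple of $g$. So it multiplies $g$ by a constant, and $\lambda=0$ shows that this constant is $1$. Taking $(s,t)=(1,\lambda)$ gives
\begin{equation}\label{shear}
g(1,\lambda;U,V)=g_0(U+\lambda V,V).
\end{equation}
In particular $g_0\neq0$ and $e\geq0$, and by symmetry $g_\rho\neq0$. We claim that:
\begin{itemize}
\item[(a)] $e=0$ or $e\geq q+1-2\rho$;
\item[(b)] $e(q+1-2\rho)\leq\rho(\rho-1)$.
\end{itemize}

For (a), suppose $1\leq e\leq q-2\rho$, and let $Z$ be a further $(n+1)$-tuple of indeterminates. The substitution $U\mapsto U-tZ$, $V\mapsto V+sZ$ fixes $\varphi$, $s$ and $t$. So for $|\alpha|=e$ the coefficient of $Z^\alpha$ in $g(s,t;U-tZ,V+sZ)$ is an annihilator of degree $\rho+e\leq q-\rho$, and $g$ divides it. Putting $(s,t)=(1,0)$, we find that $g_0$ divides the coefficient of $Z^\alpha$ in $g_0(U,V+Z)$. This coefficient involves only $U$, and it is nonzero for a suitable $\alpha$. This is impossible, since $g_0$ has degree $e\geq1$ in $V$.

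For (b), let $\Delta=\Res(g,A)\in S$ be the resultant of the binary forms $g$ and $A$. A common factor of $g$ and $A$ in $K[s,t]$ is prime to $t$, because $g_0\neq0$, and so it divides $B$. Hence $\Delta\neq0$ by Lemma \ref{bin}. The resultant has degree $\rho-1$ in the coefficients of $g$, has degree $\rho$ in those of $A$, and is isobaric of weight $\rho(\rho-1)$. So $\Delta$ has degree $(2\rho-1)e+\rho(\rho-1)$ in $V$. Now
$$A\,(s-\lambda t)^q\equiv-(B+\lambda^qA)\,t^q\pmod g,$$
and taking resultants with $g$ we get
$$\Delta\cdot g(\lambda,1;U,V)^q=\pm\Res(g,B+\lambda^qA)\cdot g_0^q$$
in $S[\lambda]$. The polynomial $g(\lambda,1;U,V)^q$ is primitive over $S$, so $g_0^q$ divides $\Delta$. Comparing degrees in $V$ gives (b).

Since $q+1-2\rho\geq\rho$, (a) and (b) force $e=0$. So $g_0=G(U)$ for a form $G$. By \eqref{shear} and $g_\rho\neq0$, the form $G$ has degree $\rho$ and $g=G(sU+tV)$.

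Suppose that a monomial $X^\gamma$ with all $\gamma_i<q$ occurs in $Gf$; then $|\gamma|=q-1+\rho$. The base $p$ expansions of the $\gamma_i$ express $\gamma$ as a sum of unit vectors multiplied by powers $p^j\leq q/2$. Adding these one at a time, we reach a partial sum $\alpha$ with
$$\rho\leq|\alpha|\leq\rho-1+q/2\leq q-1.$$
By Lucas' theorem $\prod_i\binom{\gamma_i}{\alpha_i}\neq0$ in $\F_p$. So $U^\alpha V^{\gamma-\alpha}s^{|\alpha|}t^{|\gamma|-|\alpha|}$ occurs in $(Gf)(sU+tV)=g\varphi$, and the exponents of $s$ and $t$ are both less than $q$. This contradiction shows that $Gf\in(X_0^q,\ldots,X_n^q)$.

Finally, if $E$ is as in the statement, then $G(sU+tV)$ divides $E(sU+tV)$ by $(\ast)$. Putting $(s,t)=(1,0)$ shows that $G$ divides $E$.
\qed

\begin{proof}[Proof of Theorem \ref{A}]
1. Since $0<\wt(c)<W(\kappa)\leq\theta_n$, the word $c$ is not constant. Proposition \ref{weight} and $\rho\leq\frac{q+1}{2}$ give $\rho\leq\kappa-1\leq\frac{q+1}{3}$. Take $G$ as in Proposition \ref{glue} and write $Gf=\sum A_iX_i^q$ with forms $A_i$ of degree $\rho-1$. The form $aG+\sum A_iX_i$ has degree $\rho$ and agrees with $G(a+f)$ on $\F_q^{n+1}$. So the number of vectors where it is nonzero is at most
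$$(q-1)\wt(c)+1<\kappa(q+1-\kappa)q^{n-1}\leq(q-\rho)q^n .$$
It is therefore the zero form, and $G$ vanishes on $\supp(c)$. By Lemma \ref{res} and Proposition \ref{glue}, $G$ divides every form of degree at most $q-\rho$ vanishing on $\supp(c)$. Hence $G$ is, up to a scalar, the form in the statement, and $d=\rho$.

2. Take the $A_i$ of Lemma \ref{res}. By \eqref{val} the forms $A_i\partial_jG-A_j\partial_iG$ vanish on $\supp(c)$. Their degree is $2d-2\leq q-d$, so
\begin{equation}\label{log}
A_i\,\partial_jG\equiv A_j\,\partial_iG\pmod G\qquad\text{for all }i,j.
\end{equation}
By the minimality of $d$, the form $G$ is squarefree. Let $F$ be a factor of $G$ irreducible over $\F_q$, and choose $j$ with $\partial_jF\neq0$. The form $(G/F)\partial_jF$ has degree $d-1$, so it is nonzero at some point $P$ of $\supp(c)$. Thus
\begin{equation}\label{point}
P\in\supp(c),\qquad F(P)=0,\qquad\partial_jG(P)\neq0 .
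\end{equation}
So $P$ is a simple $\F_q$-rational point of $F$. The conjugate components of $F$ over $\overline{\F}_q$ all pass through $P$, hence $F$ is absolutely irreducible. By \eqref{val} we have $A_j(P)\neq0$, so $F$ does not divide $A_j$. Multiply \eqref{log} by $X_i^q$, sum over $i$ and use $\sum A_iX_i^q=Gf$. We get
$$0\equiv A_j\sum_iX_i^q\partial_iG\equiv A_j\,\frac GF\sum_iX_i^q\partial_iF\pmod F,$$
so $F$ is Frobenius nonclassical.

3. Keep $F$, $j$ and $P$. The form $\prod_{\lambda\in\F_p}(A_j+\lambda\,\partial_jG)$ vanishes on $\supp(c)$ by \eqref{val}, and its degree is $p(d-1)\leq q-d$. So $F$ divides $A_j+\lambda_F\partial_jG$ for some $\lambda_F\in\F_p$, and $\lambda_F=c(P)\neq0$. By \eqref{log} and \eqref{point}, $F$ divides $A_i+\lambda_F\partial_iG$ for every $i$. Therefore the form $A_i+\sum_F\lambda_F(G/F)\partial_iF$ of degree $d-1$ is divisible by $G$, and so it is zero. Now \eqref{syz} gives
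$$a+f=\sum_F\lambda_FE_F,\qquad\text{where}\quad E_F=\frac{\sum_i(X_i-X_i^q)\,\partial_iF}{F}\in\F_q[X].$$
Let $x\in\F_q^{n+1}$ represent a point of multiplicity $m$ of $F$, and let $\Phi(Y)$ be the lowest component of $F(x+Y)$, which has degree $m$. By Euler's formula, the numerator of $E_F(x+Y)$ is $m\Phi(Y)$ plus terms of higher degree. Hence $E_F(x)=m$.
\end{proof}

\section{The degree of a nonlinear component}

We now bound from below the degree of a nonlinear factor of $G$, starting in the plane. For large non-square $q$ the next result improves 2.\ of Theorem \ref{bh}. The study of these curves through their inseparable Gauss map, and the bound $d\geq p$, go back to \cite{HV}.

\begin{thm}\label{curve}
Let $\Gamma$ be an absolutely irreducible Frobenius nonclassical plane curve over $\F_q$ of degree $d>1$. Then $d\geq p$. If $q$ is not a square, then $d>q^{2/3}-2q^{1/3}$.
\end{thm}
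\proof
Let $\mathcal K=\F_q(\Gamma)$ have genus $g$, and let $x\in\mathcal K^3$ be the vector of coordinate functions. Powers of vectors are taken coordinatewise, $\sim$ denotes proportionality, and $'$ is the derivative with respect to a separating variable. For a place $v$ of $\overline{\F}_q(\Gamma)$, the order $\ord_v$ of a vector is the least order of its coordinates.

\smallskip
\emph{The dual curve.} By hypothesis $x\times x'\sim x\times x^q$, so $x'$ is a combination of $x$ and $x^q$. Hence $(x\times x^q)'=x'\times x^q$ is a multiple of $x\times x^q$, and the ratios of the coordinates of $x\times x^q$ are $p$-th powers in $\mathcal K$. They are not all constant, since $\Gamma$ is not a line. So
\begin{equation}\label{dual1}
x\times x'\sim x\times x^q\sim z^\nu,
\end{equation}
where $\nu\geq p$ is a power of $p$, and the ratios of the coordinates of $z\in\mathcal K^3$ are not all $p$-th powers. When working at a place $v$ we scale $x$ and $z$ to have order $0$. Since $z^\nu\cdot x=0$, the function $z(v)^\nu\cdot x=(z(v)-z)^\nu\cdot x$ has order at least $\nu$ at $v$. By B\'ezout's theorem $p\leq\nu\leq d$.

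From now on put $u=q^{1/3}$ and assume $d\leq u^2-2u$. We must show that $q$ is a square. Note that $u>2$, and that $d\leq q/8$ because $u(u-4)^2\geq0$. So $\nu^*=q/\nu$ is a power of $p$ greater than $1$. From $x^q\cdot z^\nu=x\cdot z^\nu=0$ we get $x^{\nu^*}\cdot z=x^{\nu^*}\cdot z^q=0$, and then $x^{\nu^*}\cdot z'=0$. Thus
\begin{equation}\label{dual2}
z\times z'\sim z\times z^q\sim x^{\nu^*}.
\end{equation}
The subfield generated by the ratios of the coordinates of $z$ contains a separating variable, and it contains $\mathcal K^{\nu^*}$ by \eqref{dual2}. So it is $\mathcal K$, and $z$ maps $\Gamma$ birationally over $\F_q$ onto a plane curve $\Gamma^*$, say of degree $d^*$. By \eqref{dual2}, $\Gamma^*$ is Frobenius nonclassical and is not a line.

\smallskip
\emph{The degrees $d$ and $d^*$ are close.} The coordinates of $x\times dx$ are regular sections of a line bundle of degree $2g-2+2d$ on the nonsingular model, and they define the map $z^\nu$. The same holds with the two curves exchanged. As $2g-2\leq d(d-3)$, we get
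$$\nu d^*\leq d(d-1),\qquad\nu^*d\leq d(d-3)+2d^*.$$
Multiplying these gives $(q+2-2d)d^*\leq d(d-1)(d-3)<d^3$. On the other hand, $(q+2-2d)^2>u^4(u-2)^2>d^3$. Therefore $d^*<q+2-2d$.

The number of $\F_q$-rational places of $\mathcal K$ is at most $(q+1)\min(d,d^*)$, since $\mathcal K$ has a non-constant function of degree at most $\min(d,d^*)$. Applying Theorem \ref{bh} to both curves we get
$$d^*(q+2-d^*)\leq(q+1)d,\qquad d(q+2-d)\leq(q+1)d^*.$$
If $2d\leq d^*<q+2-2d$, then $d^*(q+2-d^*)\geq2d(q+2-2d)>(q+1)d$, which is false. So $d^*<2d\leq q/4$, and the two inequalities yield
\begin{equation}\label{close}
d^*\leq\tfrac43d\leq\tfrac q6,\qquad d\leq\tfrac87d^*.
\end{equation}

\smallskip
\emph{Intersections with lines.} For $P\in PG(2,q)$, let $m_P$ and $m_P^*$ be the multiplicities of $\Gamma$ and $\Gamma^*$ at $P$. Put
$$N=\sum_Pm_P,\qquad\sigma=\sum_Pm_P^2-d^2,\qquad\sigma^*=\sum_P(m^*_P)^2-(d^*)^2.$$
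Let $\mu_v=\ord_v(x\times x^q)$. If the centre of $v$ is not in $PG(2,q)$, then $\mu_v=0$. Otherwise we may take $x=(1,\xi,\eta)$ with $\xi,\eta$ vanishing at $v$, and $\mu_v=\min(\ord_v\xi,\ord_v\eta)$ is the order of the branch. So $\sum_v\mu_v=N$, and comparing degrees in \eqref{dual1} gives
\begin{equation}\label{N}
N=(q+1)d-\nu d^*.
\end{equation}
Let $L\in\F_q^3$ be nonzero and let $\ell$ be the line with coordinates $L^\nu$. We have
$$L^\nu\times(x\times x^q)=(L^\nu\cdot x)^q\,x-(L^\nu\cdot x)\,x^q .$$
If the centre of $v$ is on $\ell$, this gives $\ord_v(L^\nu\cdot x)=\mu_v+\nu\ord_v(L\times z)$. If it is not on $\ell$, then $z(v)\not\sim L$ because $z^\nu\cdot x=0$, and so $\ord_v(L\times z)=0$. Since $\sum_v\ord_v(L\times z)=m_L^*$, summing over the places gives
$$\nu\,m^*_L=d-\sum_{P\in\ell}m_P .$$
Square this and sum over the $q^2+q+1$ lines. Using \eqref{N}, we obtain
\begin{align*}
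\nu^2\sum_L(m_L^*)^2&=(q^2+q+1)d^2-2(q+1)dN+N^2+q\sum_Pm_P^2\\
&=(\nu d^*)^2+q\sigma .
\end{align*}
That is, $\nu\sigma^*=\nu^*\sigma$.

Theorem \ref{bh} gives $\sigma\geq d(q+2-2d)$. The genus formula gives $\sum m_P(m_P-1)\leq(d-1)(d-2)$, which together with $N\leq(q+1)d$ yields $\sigma\leq qd$. The same bounds hold for $\Gamma^*$. Hence
$$\tfrac34qd\leq\sigma\leq qd,\qquad\tfrac23qd^*\leq\sigma^*\leq qd^*.$$
By \eqref{close}, $\frac7{12}\leq\sigma^*/\sigma\leq\frac{16}9$. But $\sigma^*/\sigma=\nu^*/\nu$ is an integral power of $p$. So $\nu=\nu^*$ and $q=\nu^2$.
\qed

\medskip

The next lemma carries these bounds over to any dimension.

\begin{lem}\label{plane}
In Theorem \ref{A}, suppose that $G$ has an irreducible factor $F$ of degree greater than $1$. Let $P$ be as in \eqref{point} and let $T$ be the tangent hyperplane at $P$. There is a line $\ell\subseteq T$ of $PG(n,q)$ through $P$ with the following property. For every plane $\pi\not\subseteq T$ of $PG(n,q)$ through $\ell$, the curve $G=0$ in $\pi$ has a component through $P$ which is defined over $\F_q$, absolutely irreducible, Frobenius nonclassical and not a line.
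\end{lem}
\proof
The restriction of $F$ to $T$ is a nonzero form of degree less than $q$, so $F(Q)\neq0$ for some $\F_q$-rational point $Q\in T$. Put $\ell=PQ$, and choose coordinates in which $\pi$ is $X_3=\cdots=X_n=0$. The restrictions of $F$ and $G$ to $\pi$ have a simple point at $P$, with tangent $\ell$. So $F_{|\pi}=EE'$, where $E$ is absolutely irreducible, $E(P)=0$ and $E'(P)\neq0$. Being unique, $E$ is defined over $\F_q$. It is not linear, as otherwise it would vanish on $\ell$.

Let $D=\sum_{i\leq2}X_i^q\partial_i$. Since $F$ is Frobenius nonclassical, $E$ divides $D(F_{|\pi})=E'\,DE+E\,DE'$. Hence $E$ divides $DE$.
\qed

\section{The characterisation of the codewords of small weight}

In this section we deduce Theorems \ref{B} and \ref{C}. We first look at words supported on hyperplanes.

\begin{rem}\label{rat}
Let $\supp(c)$ be covered by $d$ distinct hyperplanes $H_i:L_i=0$, with $1\leq d<q$. Take coordinates with $L_1=X_0$, and put $G_1=L_2\cdots L_d$. Apply \eqref{val} to $G=X_0G_1$ with $j=0$. We get a form $B=-A_0$ of degree $d-1$ such that
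$$B(P)=c(P)\,G_1(P)\qquad\text{for all points }P\text{ of }H_1 .$$
So $c=B/G_1$ at the points of $H_1$ on no other $H_i$, and $B$ vanishes at the remaining points of $H_1$.
\end{rem}

For concurrent lines in the plane, the bound in the next lemma appears in \cite{ASW} in terms of special directions.

\begin{lem}\label{comb}
If $c\in\C(n,q)$ is supported on $d$ hyperplanes, with $d<q$ and $d\leq q/p+1$, then $c$ is a linear combination of these hyperplanes.
\end{lem}
\proof
We use induction on $d$, the case $d=0$ being trivial. Let $\ell$ be a line joining two points of $H_1$ which lie on no other $H_i$, and let $k$ be the number of zeros of $G_1$ on $\ell$. By Remark \ref{rat} we can cancel $k$ linear factors in $B/G_1$ on $\ell$. So at the other $q+1-k$ points of $\ell$, the word $c$ agrees with a rational function of degree at most $d-1-k$. If this function is not constant, it takes each value of $\F_p$ at most $d-1-k$ times. Then
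$$q+1-k\leq p(d-1-k)\leq q-pk,$$
which is absurd. Hence $c$ has a constant value $\lambda$ on $H_1\setminus(H_2\cup\cdots\cup H_d)$, and $c-\lambda v^{H_1}$ is supported on $H_2\cup\cdots\cup H_d$.
\qed

\begin{proof}[Proof of Theorem \ref{B}]
1. Apply Theorem \ref{A}. Since $d<p$, Lemma \ref{plane} and Theorem \ref{curve} show that all the irreducible factors of $G$ are linear.

2. The formula is \eqref{syz}, and the condition on the $A_i$ follows by reducing \eqref{log} modulo $L_k$. Conversely, the condition says that, modulo $L_k$, the vector $(A_0,\ldots,A_n)$ is a polynomial multiple of the vector of coefficients of $L_k$. So $L_k$ divides both $\sum A_iX_i^p$ and $\sum A_iX_i$. The quotient in the statement is therefore a constant plus a form of degree $p-1$, and it is a codeword by Theorem \ref{dgm}. It vanishes off the $d$ hyperplanes, since its numerator vanishes on $\F_p^{n+1}$.

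3. We prove the assertion for every word supported on $d<p$ lines $H_1,\ldots,H_d$, by induction on $d$; it is trivial for $d=0$. For $Q\in H_1$, let $y_Q$ be a nonzero linear form on $H_1$ vanishing at $Q$. On $H_1$, the form $G_1$ of Remark \ref{rat} vanishes at $Q$ to order $m_Q-1$, and $B(Q)=0$ if $m_Q\geq2$. Partial fractions give
$$\frac B{G_1}=\lambda+\sum_{Q\in H_1,\ m_Q\geq3}\frac{R_Q}{y_Q^{\,m_Q-2}}\qquad\text{on }H_1,$$
with $\lambda\in\F_p$ and forms $R_Q(X_1,X_2)$ of degree $m_Q-2$. Scale $\Pi_Q$ so that its restriction to $H_1$ is $y_Q^{\,p+1-m_Q}$. This equals $y_Q^{-(m_Q-2)}$ at the points of $H_1\setminus\{Q\}$. Moreover $R_Q\Pi_Q$ has degree $p-1$, so it is a codeword, and it is supported on the lines $H_i$ through $Q$.

Thus $c-\lambda v^{H_1}-\sum R_Q\Pi_Q$ is supported on $H_2\cup\cdots\cup H_d$, and the induction hypothesis applies to it. For $Q\in H_1$, the term it supplies has the shape $(R'_QL_1)\Pi_Q$ with $\deg R_Q'=m_Q-3$, which is of the required form.
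\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $c\neq0$.

1. Put $q_0=\sqrt q\geq4$ and $w_0=q_0q^{n-1}+\theta_{n-2}$. Then $q_0+2\leq\kappa\leq\frac{q+1}2$ and
$$(q-1)\big(W(q_0+2)-w_0\big)=(q_0-3)(q_0+1)q^{n-1}>0 .$$
So Theorem \ref{A} applies, and $d\leq q_0+1\leq q/p+1$. If all the irreducible factors of $G$ are linear, we are done by Lemma \ref{comb}.

Otherwise take $P$, $T$ and $\ell$ as in Lemma \ref{plane}, and let $\pi$ be one of the $q^{n-2}$ planes through $\ell$ not contained in $T$. By Theorem \ref{bh}, $d=q_0+1$ and $G_{|\pi}$ defines a nonsingular Hermitian curve, with tangent $\ell$ at $P$. Take coordinates in which $\pi$ is $X_3=\cdots=X_n=0$. The vector $(\partial_0G,\partial_1G,\partial_2G)$ vanishes at no point of this curve over $\overline{\F}_q$. So by \eqref{log} the quotients $A_j/\partial_jG$, $j\leq2$, define a regular function on the curve, which must be constant. By \eqref{val}, $c$ takes the value $c(P)\neq0$ at all $q_0^3+1$ rational points of the curve, and $q_0^3$ of these are off $\ell$.

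Letting $\pi$ vary, we find $q_0q^{n-1}$ points of $\supp(c)$ outside $T$. There are at least $\theta_{n-2}$ more in $T$. This is clear for $n=2$, and for $n\geq3$ the restriction of $c$ to $T$ is a nonzero word of $\C(n-1,q)$ by Theorem \ref{dgm}. Hence $\wt(c)\geq w_0$, a contradiction.

2. Put $u=q^{1/3}\geq2$ and $k=u^2-2u\leq q/8$. Since $\wt(c)\leq q^n/8$, Theorem \ref{A} applies. We have
$$\frac{k(q+1-k)}{q-1}\geq k-\frac{k^2}{q}=u^2-3u+4-\frac4u\geq u^2-3u+2 ,$$
so $W(d)\leq\wt(c)<W(k)$ and $d<k$. By Lemma \ref{plane} and Theorem \ref{curve}, all the irreducible factors of $G$ are linear. As $h\geq3$, we have $d<q^{2/3}\leq q/p$, and Lemma \ref{comb} completes the proof.
\end{proof}

\begin{rem}\label{sharp}
We now justify the claims of sharpness. Let $\Omega\subseteq PG(2,q)$ be a set of at most $eq$ points of an irreducible curve of degree $e\geq2$. There are $|\Omega|q^{n-2}$ points of $PG(n,q)$ with $(X_0,X_1,X_2)\in\Omega$. A hyperplane whose equation involves only $X_0,X_1,X_2$ contains at most $eq^{n-2}$ of them. Any other hyperplane contains $|\Omega|q^{n-3}\leq eq^{n-2}$ of them. So at least $|\Omega|/e$ hyperplanes are needed to cover these points.
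\begin{enumerate}
\item Let $q=p=3k+1$, and consider the codeword
$$c=(X_0^k-X_1^k)(X_1^k-X_2^k)(X_2^k-X_0^k).$$
It is nonzero exactly when $X_0^k,X_1^k,X_2^k$ are distinct. In the plane this happens at $6k$ points with a zero coordinate and at $2k^2$ further points, and the latter lie on the nonsingular curve $X_0^k+X_1^k+X_2^k=0$. So
$$\wt(c)=2k(k+3)p^{n-2}=\tfrac29(p-1)(p+8)p^{n-2},$$
and $\supp(c)$ cannot be covered by fewer than $\frac23(p-1)$ hyperplanes. Here $\kappa=k+1$ and $W(\kappa)\geq(k+1)(2k+1)p^{n-2}$. Hence the conclusion of Theorem \ref{B} fails at a weight less than $W(\kappa)+p^{n-1}$.

\item Let $\F_{q_0}$ be a proper subfield of $\F_q$, let $e=\frac{q-1}{q_0-1}$, and let $F=X_0^e+X_1^e+X_2^e$. This well-known form takes values in $\F_{q_0}$ and satisfies $\sum X_i^q\partial_iF=F^{q_0}$. By Theorems \ref{dgm} and \ref{bh}, $1-F^{q_0-1}$ is a codeword of weight
$$e(q+2-e)q^{n-2}+\theta_{n-3},$$
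and its support cannot be covered by fewer than $q+2-e$ hyperplanes. For $q=q_0^2$ it is the cone over a Hermitian curve, and its weight is exactly the bound $\sqrt q\,q^{n-1}+\theta_{n-2}$ in 1.\ of Theorem \ref{C}. For $q=q_0^3$ its weight is $(q-1)(q_0^2-1)q^{n-2}+\theta_{n-3}<q^{2/3}q^{n-1}$, so 2.\ of Theorem \ref{C} is asymptotically sharp for cubes.
\end{enumerate}
If the least prime factor $r$ of $h$ is at least $5$, the second construction with $q_0=q^{1/r}$ has weight of order $q^{n-1/r}$. Whether Theorem \ref{C} extends from $q^{n-1/3}$ to this order remains open.
\end{rem}

\end{document}
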